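\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Nb}{\underline{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Up}{\Upsilon}
\newcommand{\tir}{\tilde r}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
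\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Radial comparison for intrinsic hyperboloids]
{A short proof of the radial comparison estimates for intrinsic hyperboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Wang} Q.~Wang introduced intrinsic hyperboloids for the Einstein
Klein-Gordon equations. Her main theorem compares them with the static
geometry in the region where the metric is Schwarzschild. In this paper we
obtain that comparison from the conserved energy and angular momentum of a
single geodesic and from one linear Jacobi equation. No bootstrap argument
is needed.

The estimates for the second fundamental form, the radius and the almost
optical function are proved as stated. The two stated rates for the radial
normal are false in general, already for flat data. We replace them by sharp
two-sided bounds, and we prove that the stated rates hold exactly when the
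light cone of the vertex is radial in the Schwarzschild region. The
corrected theorem still gives the convergence of the Hawking mass.
\end{abstract}

\maketitle

\section{\bf Introduction}

We study the level sets of proper time from a point in a solution of the
Einstein Klein-Gordon system
\begin{equation}\label{ekg}
\bR_{\alpha\beta}=\p_\alpha\phi\,\p_\beta\phi+\tfrac12\bg_{\alpha\beta}\phi^2,
\qquad \Box_\bg\phi=\phi .
\end{equation}
The data have size $\ve\ll1$ and are Schwarzschild outside a ball. The
solution is then exactly Schwarzschild outside an outgoing light cone.

Klainerman \cite{Kl} obtained decay for Klein-Gordon equations by measuring
energy on the hyperboloids of Minkowski space. LeFloch and Ma \cite{LM} used
these hyperboloids, in wave coordinates, to prove the stability of Minkowski
space for \eqref{ekg}. Ionescu and Pausader \cite{IP} treated more general
data by other means. Wang \cite{Wang} followed the geometric approach of
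Christodoulou and Klainerman \cite{CK}. Her hyperboloids $\cH_\rho$ are the
level sets of the proper time $\rho$ from a vertex $\cO$ in the past of the
data. They accumulate on the light cone of $\cO$, and they must be controlled
uniformly up to that cone.

This control is the main result of \cite{Wang}.\footnote{Statements and
numbering refer to the arXiv text of July 2016. We have not compared it with
the journal text. The global stability theorem announced in Section 4 of
\cite{Wang} belongs to a companion paper and is not our subject.}
In the notation recalled in Section \ref{setup}, \cite[Theorem 5.12]{Wang}
asserts that in the Schwarzschild zone $Z^s$ one has $t\approx\tir\approx r$,
\begin{equation}\label{W1}
t^2|k_{\Nb A}|+t\rho\Big|\Big(\hat k,\tr k-\frac3\rho\Big)\Big|\les\ve,\qquad
|u-\hat u|\les\ve,\qquad t\Big|\frac{\tir}{r}-n^{-1}\Big|\les\ve,
\end{equation}
and
\begin{equation}\label{W2}
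0\le n-\varpi\les\ve t^{-4},\qquad |\sn r|+|\Sigma N|\les\ve^{\frac12}t^{-2}.
\end{equation}
It is accompanied by curvature estimates \cite[Proposition 5.13]{Wang}. The
proof there, the only one we know of, first compares three radial foliations
of the initial slice. It then runs coupled bootstrap arguments for transport
equations along timelike and null geodesics, together with a decomposition of
the Weyl tensor in the intrinsic frame.

We prove $t\approx\tir\approx r$ and \eqref{W1} exactly as stated. We cannot
do the same for \eqref{W2}, because \emph{\eqref{W2} is false in general}. It
fails in Minkowski space when the vertex is slightly off the centre of the
coordinates (Example \ref{flat}). The correct statement is
\begin{equation}\label{true}
n-\varpi\approx\ell^2t^{-2},\qquad |\sn r|+|\Sigma N|\approx\ell\,t^{-1},
\qquad \ell\les\ve,
\end{equation}
where $\ell$ is the angular momentum per unit energy of the geodesic from
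$\cO$ to the given point. We also prove \eqref{W2} for every spacetime in
which it is true, namely those in which all null geodesics from $\cO$ have
$\ell=0$. The same correction applies to two of the curvature estimates.

The proof rests on three observations about a timelike geodesic from $\cO$,
with an affine parameter $s$ of unit energy.
\begin{enumerate}
\item All the quantities above, except $k$, are algebraic functions of $s$,
of the position, and of two constants of motion: $\ell$ and the rest mass
$\mu$.
\item The geodesic can stay in $Z^s$ only while $\mu^2s\les1$. This makes
the errors in the radial equation integrable.
\item For the same reason its velocity is within $O(s^{-1})$ of a principal
null direction. The tidal force on its normal space therefore decays like
$s^{-4}$, one power faster than the curvature. The estimates for $k$ then
follow by integrating the Jacobi equation.
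\end{enumerate}

The hyperboloids, the frames and the quantities to be estimated are Wang's.
The tools are classical. The first integrals of Schwarzschild geodesics and
the Jacobi field description of $k$ can be found in \cite{ON}; see \cite{VR}
for a recent use of the first integrals in decay estimates. The dependence of
tidal forces on alignment with principal null directions was studied by
Stewart and Walker \cite{SW}. Our treatment of the Jacobi equation is the
usual asymptotic integration of a linear equation with small integrable
coefficient \cite[Chapter XI]{Ha}.

The paper is organized as follows. Section \ref{setup} fixes the setting.
Section \ref{radial} contains the whole proof of the main estimates,
Theorem \ref{main}, and of the curvature estimates. Section \ref{sharp}
settles when \eqref{W2} holds. Sections \ref{exc} and \ref{mass} return to
the two applications made in \cite{Wang}.

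\section{\bf Intrinsic hyperboloids}\label{setup}

\subsection{The spacetime}

Fix $T\ge4$. Implicit constants depend only on $T$, and $\ve$ is small in
terms of $T$. We write $r=|x|$, $\omega=x/r$, $R=r+2M$, and
\[
n^2=1-\frac{4M}{R},\qquad \gamma(r)=r+4M\ln(r-2M),\qquad
\hat u=t-\gamma(r),\qquad \hat u_1=T-\gamma(2).
\]
Note that $\gamma'=n^{-2}$. We consider a smooth spacetime with a Cauchy
surface $\Sigma_T$ and a point $\cO$, subject to two assumptions.
\begin{itemize}
\item[(A1)] The spacetime contains a block
$\cK=\{-1\le t\le T,\ r\le2T\}$ whose top lies in $\Sigma_T$. On $\cK$ the
metric is $\ve$-close in $C^2$ to the Minkowski metric $\mathbf m$, and
$|t(\cO)|+|x(\cO)|\le\ve$.
\item[(A2)] The spacetime contains the region
$\cZ=\{t\ge T,\ \hat u\le\hat u_1\}$, whose bottom $\{t=T,\ r\ge2\}$ lies in
$\Sigma_T$. On $\cZ$,
\[
\bg=-n^2dt^2+n^{-2}dr^2+R^2d\omega^2,\qquad 0\le M\le\ve .
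\]
The coordinates and coordinate vector fields of $\cK$ and $\cZ$ agree on
$\cK\cap\cZ$.
\end{itemize}

\begin{remark}
This covers the setting of \cite{Wang}, after multiplying $\ve$ by a
constant. The data there are $\ve$-small in $H^7\times H^6$ on $\{r\le2\}$
and are static Schwarzschild data for $r\ge2$. Assumption (A2) follows from
uniqueness in the domain of dependence \cite{Ri}.

For (A1) use wave coordinates, with zero initial shift and with an initial
lapse $1+O(\ve)$ equal to $n$ for $r\ge2$. Then \eqref{ekg} takes the form
$g^{\alpha\beta}(w)\p_\alpha\p_\beta w=F(w,\p w)$ with smooth coefficients,
$g(0)=\mathbf m$ and $F(0,0)=0$. For such a system, on any fixed time
interval, data of sufficiently small norm $\delta$ in $H^7\times H^6$ give a
solution of norm $O(\delta)$ in that space \cite{HKM,Ri}. Cut the data off
far from $\cK$, and apply this result and the Sobolev embedding.

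The vertex in \cite{Wang} lies on the normal geodesic through the coordinate
origin $\mathbf o\in\Sigma_T$, at time $T$ in the past for the maximal
foliation. The local bounds taken as input there say that this foliation has
lapse $1+O(\ve)$ and that its normal has derivative $O(\ve)$. So the proper
time from $\cO$ to $\mathbf o$ is $T+O(\ve)$, and $\cO$ is located as in
(A1). The interior gauge plays no other role. Every quantity below is
determined by $\cO$ and by the static time of $\cZ$.
\end{remark}

\subsection{Frames}

As in \cite{Wang}, we assume that $\exp_\cO$ is a diffeomorphism on the future
timelike vectors of length less than some $\rho_*\in(0,\infty]$. The
Schwarzschild zone $Z^s$ is the part of $\cZ$ in its image. No constant will
depend on $\rho_*$. Let $\rho$ be the proper time from $\cO$, let $\cH_\rho$
be its level sets with induced metric $\underline g$, and put
\[
\fB=-\bd\rho,\qquad S=\rho\fB,\qquad k(X,Y)=\la\bd_X\fB,Y\ra,\qquad
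\check k=k-\rho^{-1}\underline g,
\]
for $X,Y$ tangent to $\cH_\rho$. The trace of $\check k$ is $\tr k-3/\rho$,
and its traceless part is $\hat k$.

In $Z^s$ let $\bT=n^{-1}\p_t$ and $\nu=n\p_r$. Define\footnote{Our $\tau$ is
written $\mathbf b^{-1}t$ in \cite{Wang}. The weight $t+1$ used there is
comparable to $t$ in $Z^s$.} $\tau$, $\tir\ge0$, $u$ and a unit vector
$\bN\perp\bT$ by
\begin{equation}\label{frame}
S=\tau\bT+\tir\bN,\qquad \tir^2=\tau^2-\rho^2,\qquad u=\tau-\tir .
\end{equation}
We will see that $\tir>0$. Then $\bN$ is the outward normal of
$S_{t,\rho}=\Sigma_t\cap\cH_\rho$ in the time slice $\Sigma_t$. The outward
normal of $S_{t,\rho}$ in $\cH_\rho$ is
\begin{equation}\label{Nb}
\Nb=\frac{\tir}{\rho}\bT+\frac{\tau}{\rho}\bN
=\frac{\tau}{\tir}\fB-\frac{\rho}{\tir}\bT .
\end{equation}
Let $\{e_A\}_{A=1,2}$ be an orthonormal frame on $S_{t,\rho}$, and let $\sn$ be
the gradient on this surface. Put $\varpi=\bN(r)$, and let $\Sigma N$ be the
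part of $\bN$ orthogonal to $\nu$. If $\theta$ is the angle between $\bN$ and
$\nu$, then, since the gradient of $r$ is $n\nu$,
\begin{equation}\label{angle}
\varpi=n\cos\theta,\qquad |\Sigma N|=\sin\theta,\qquad |\sn r|=n\sin\theta .
\end{equation}
We use $|\cdot|$ for norms in the induced metrics. We use $\|\cdot\|$ for the
Euclidean norm of the components in the coordinates $(t,x)$.

\subsection{The Schwarzschild curvature}

In $\cZ$ the Cartesian Christoffel symbols are $O(\ve r^{-2})$, and the
Riemann tensor equals the Weyl tensor $W$. Let $\kappa=2M/R^3$, and complete
$\bT,\nu$ to an orthonormal frame by $\hat e_1,\hat e_2$. Up to symmetries the
only nonzero components of $W$ are (see \cite[Chapter 13]{ON})
\begin{equation}\label{curv}
\begin{aligned}
W(\bT,\nu,\bT,\nu)&=-2\kappa,& W(\bT,\hat e_A,\bT,\hat e_A)&=\kappa,\\
W(\hat e_1,\hat e_2,\hat e_1,\hat e_2)&=2\kappa,&
W(\nu,\hat e_A,\nu,\hat e_A)&=-\kappa .
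\end{aligned}
\end{equation}
The vector $L=n^{-2}\p_t+\p_r=n^{-1}(\bT+\nu)$ is null, and $L^\perp$ is spanned
by $L,\hat e_1,\hat e_2$. Hence \eqref{curv} gives
\begin{equation}\label{pnd}
\bR(Y,L)L=0\qquad\text{for all }Y\perp L .
\end{equation}

\section{\bf Radial comparison in $Z^s$}\label{radial}

Let $p\in Z^s$, and let $\Up$ be the geodesic from $\cO$ to $p$. In $\cZ$ both
$t$ and $\hat u$ increase along future timelike curves. Followed backwards
from $p$, the geodesic can therefore leave $\cZ$ only through the bottom. So
it crosses $\Sigma_T$ at a point with $r\ge2$, and it stays in $\cZ$ from there
to $p$.

For any causal geodesic $\Up$ from $\cO$ that crosses $\Sigma_T$ at $r\ge2$,
choose the affine parameter $s$ so that $\Up(0)=\cO$ and
$\la\dot\Up,\p_t\ra=-1$ in $\cZ$. Let $s_0$ be its value on $\Sigma_T$, and put
\[
\mu^2=-\la\dot\Up,\dot\Up\ra,\qquad \ell=R^2|\dot\omega| .
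\]
The angular momentum $\ell$ is constant in $\cZ$, where the geodesic equations
reduce to
\begin{equation}\label{geo}
\dot t=n^{-2},\qquad \dot r^2=1-n^2\Big(\mu^2+\frac{\ell^2}{R^2}\Big).
\end{equation}
Along a timelike $\Up$ we have $\rho=\mu s$ and $S=s\dot\Up$. We regard $s$,
$\mu$ and $\ell$ as functions on $Z^s$.

\subsection{Comparison on the initial slice}

\begin{lemma}\label{ini}
A geodesic from $\cO$ with initial velocity $dx/dt=V$, $|V|\le\frac32$, stays
in $\cK$ until $t=T$, and there
\begin{equation}\label{C1}
\Big(x,\frac{dx}{dt}\Big)=(TV,V)+O(\ve)\quad\text{in $C^1$ as a function of }V.
\end{equation}
Suppose that it is causal and crosses $\Sigma_T$ at $r\ge2$. Then $\ell\les\ve$,
the number $v=\sqrt{1-\mu^2}$ satisfies $v\approx1$, and at $s=s_0$
\begin{equation}\label{data}
s_0=T+O(\ve),\quad \dot r=v+O(\ve),\quad r=vs_0+O(\ve),\quad
\hat u=(1-v)s_0+O(\ve).
\end{equation}
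\end{lemma}

\begin{proof}
With $x^0=t$ and a prime for $d/dt$, the geodesic equations read
\[
(x^i)''=\big(\Gamma^0_{\alpha\beta}(x^i)'-\Gamma^i_{\alpha\beta}\big)
(x^\alpha)'(x^\beta)',\qquad
(\ln\dot t)'=-\Gamma^0_{\alpha\beta}(x^\alpha)'(x^\beta)' .
\]
By (A1) the right sides are $O(\ve)$ in $C^1$ for $|x'|\le2$. Integrating the
first equation and its derivative in $V$ gives \eqref{C1}.

At the crossing point $\dot t=n^{-2}=1+O(\ve)$. By the second equation
$\dot t=1+O(\ve)$ on $[0,s_0]$, so $s_0=T+O(\ve)$. At $s_0$ we now have
$x=TV+O(\ve)$ and $\dot x=V+O(\ve)$. Since $r\ge2$, this forces $|V|\ge1/T$.
It also gives $x\times\dot x=O(\ve)$, $\dot r=|V|+O(\ve)$ and
$\mu^2=1-|V|^2+O(\ve)$. Thus $\ell\les\ve$ and $v=|V|+O(\ve)$. Finally
$\hat u=T-r+O(\ve)$ at $s_0$, and \eqref{data} follows.
\end{proof}

\subsection{Comparison along a geodesic}

\begin{lemma}\label{along}
Let $\Up$ be a timelike geodesic from $\cO$ that crosses $\Sigma_T$ at $r\ge2$.
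For as long as it remains in $\cZ$,
\begin{gather}
t=(1+O(\ve))s,\qquad 0\le1-v\le\mu^2\les s^{-1},\label{mass1}\\
\dot r=v+O(\ve s^{-2}),\qquad r=vs+O(\ve),\qquad \hat u=(1-v)s+O(\ve).
\label{lin}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{geo} can be written as
\begin{equation}\label{rad}
\dot r^2=v^2+\frac{4M\mu^2}{R}-\frac{n^2\ell^2}{R^2}.
\end{equation}
Since $r\ge2$ in $\cZ$, the right side is $v^2+O(\ve)$. So $\dot r$ never
vanishes, and $\dot r=v+O(\ve)$. Hence $r\approx s$, and $\dot t=n^{-2}$ gives
$t=(1+O(\ve))s$. By \eqref{geo} we have $\dot r\le1$ and
\[
\frac{d\hat u}{ds}=\frac{1-\dot r}{n^2}
=\frac{\mu^2+\ell^2R^{-2}}{1+\dot r}\ge\frac{\mu^2}{2}.
\]
But $\hat u$ starts above $-C\ve$ and stays below $\hat u_1\le T$. Therefore
$\mu^2(s-s_0)\les1$. As $\mu\le1$, this proves \eqref{mass1}.

Now \eqref{rad} gives $\dot r=v+O(\ve s^{-2})$, and so
\[
\frac{d\hat u}{ds}=\big(1+O(\ve s^{-1})\big)\big(1-v+O(\ve s^{-2})\big)
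=1-v+O(\ve s^{-2}).
\]
Integrate both relations, starting from \eqref{data}.
\end{proof}

\begin{lemma}\label{tidal}
On the geodesic from $\cO$ to $p\in Z^s$, every $X\perp\dot\Up$ satisfies
\[
\|\bR(X,\dot\Up)\dot\Up\|\les\ve(1+s)^{-4}\|X\| .
\]
\end{lemma}

\begin{proof}
For $s\le s_0$ this follows from (A1). For $s\ge s_0$, the vectors $\dot\Up$
and $L$ have the same $t$-component. Their $r$-components differ by
$O(s^{-1})$ by Lemma \ref{along}, and the angular part of $\dot\Up$ has length
$\ell/R$. Thus $\|\dot\Up-L\|\les s^{-1}$.

Put $Y=X+\la X,L\ra\p_t$. Then $Y\perp L$, and $\|X-Y\|\les s^{-1}\|X\|$
because $\la X,L\ra=\la X,L-\dot\Up\ra$. Since $\|\bR\|\les\ve s^{-3}$,
\[
\bR(X,\dot\Up)\dot\Up=\bR(Y,L)L+O(\ve s^{-4}\|X\|),
\]
and the first term vanishes by \eqref{pnd}.
\end{proof}

\begin{lemma}\label{jac}
At every $p\in Z^s$, every $X$ tangent to $\cH_\rho$ satisfies
\[
\|\bd_XS-X\|\les\ve t^{-1}\|X\| .
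\]
\end{lemma}

\begin{proof}
Let $p=\Up(s_1)$. Along $\Up$ the Christoffel symbols are $O(\ve(1+s)^{-2})$
and $\|\dot\Up\|\les1$. By Gronwall's inequality, parallel transport along
$\Up$ changes $\|\cdot\|$ by at most a bounded factor. We use it to identify
each space $\dot\Up(s)^\perp$ with the tangent space of $\cH_\rho$ at $p$. By
Lemma \ref{tidal}, the equation for normal Jacobi fields becomes
\[
\ddot J=-\cR(s)J,\qquad \|\cR(s)\|\les\ve(1+s)^{-4}.
\]
Take $J(0)=0$ and $\dot J(0)=Y$, and let $Q=\sup_{0<s\le s_1}\|J(s)\|/s$. The
derivative of $s\dot J-J$ is $-s\cR J$, so
\begin{equation}\label{wr}
\|s\dot J-J\|\les\ve Q\int_0^s\frac{\sigma^2\,d\sigma}{(1+\sigma)^4}
\les\ve Q\min(s^3,1).
\end{equation}
The derivative of $J/s$ is $s^{-2}(s\dot J-J)$, so a second integration gives
$\|J/s-Y\|\les\ve Q$. Hence $Q\le2\|Y\|$ and $\|J(s_1)\|\approx s_1\|Y\|$. In
particular $Y\mapsto J(s_1)$ is injective, so we may arrange that $J(s_1)=X$.
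Then \eqref{wr} gives $\|s_1\dot J(s_1)-X\|\les\ve s_1^{-1}\|X\|$.

The field $J$ comes from a variation of $\Up$ through geodesics from $\cO$,
and on each of them $S=s\p_s$. Therefore $\bd_XS=s_1\dot J(s_1)$. Since
$s_1\approx t$, the lemma follows.
\end{proof}

\subsection{The intrinsic geometry in $Z^s$}

\begin{theorem}[Main estimates]\label{main}
Assume {\rm(A1)} and {\rm(A2)}. In $Z^s$ we have $t\approx\tir\approx r$,
$\ell\les\ve$, and
\begin{align}
&0\le n-\varpi\approx\ell^2t^{-2},\qquad
|\sn r|+|\Sigma N|\approx\ell\,t^{-1},\label{m1}\\
&t^2|k_{\Nb A}|+t\rho\Big|\Big(\hat k,\tr k-\frac3\rho\Big)\Big|\les\ve,
\label{m2}\\
&|u-\hat u|\les\ve,\label{m3}\\
&t\Big|\frac{\tir}{r}-n^{-1}\Big|\les\ve.\label{m4}
\end{align}
\end{theorem}

\begin{proof}
Since $S=s\dot\Up$, we have $\tau=s/n$. By \eqref{frame} and \eqref{mass1},
\[
n\tir=s\sqrt{v^2+4M\mu^2/R}=vs+O(\ve s^{-1}),\qquad
nu=s-n\tir=(1-v)s+O(\ve s^{-1}).
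\]
Comparing the first relation with \eqref{lin} gives $n\tir=r+O(\ve)$. This
proves $t\approx\tir\approx r$ and \eqref{m4}. In the second relation
$(1-v)s\les1$ and $n=1+O(\ve)$. Hence $u=(1-v)s+O(\ve)$, and \eqref{lin} gives
\eqref{m3}.

The radial and angular parts of the identity $s\dot\Up=\tau\bT+\tir\bN$ are
\begin{equation}\label{theta}
\cos\theta=\frac{s\dot r}{n\tir}\approx1,\qquad
\sin\theta=\frac{s\ell}{\tir R}\approx\frac{\ell}{t}.
\end{equation}
With \eqref{angle} and $1-\cos\theta=\sin^2\theta/(1+\cos\theta)$, this is
\eqref{m1}.

For $X,Y$ tangent to $\cH_\rho$ we have $\rho\check k(X,Y)=\la\bd_XS-X,Y\ra$.
The vector $\bd_XS-X$ is orthogonal to $\fB$. By \eqref{Nb} we may therefore
replace $Y=\Nb$ by $-(\rho/\tir)\bT$. Lemma \ref{jac} now gives
\[
|\check k(X,e_A)|\les\frac{\ve}{t\rho}\|X\|,\qquad
|\check k(X,\Nb)|\les\frac{\ve}{t^2}\|X\| .
\]
Take $X=e_B$ and $X=\Nb$, for which $\|e_B\|\les1$ and $\|\Nb\|\les t/\rho$.
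Since $\rho\les t$, we obtain \eqref{m2}.
\end{proof}

The curvature estimates of \cite[Proposition 5.13]{Wang} take the following
form. Let $\varrho=W(\bT,\bN,\bT,\bN)$, which is the usual null component for
the pair $\bT\pm\bN$.

\begin{proposition}\label{weyl}
In $Z^s$ we have
\begin{align}
&|W(S,e_A,S,e_B)|\les\ve t^{-2},\label{c1}\\
&\rho\sum_A|W(\fB,e_A,\fB,\Nb)|\approx M\ell\,t^{-3},\label{c2}\\
&\varrho=-\frac{4M}{R^3}\Big(1+\frac32\big(n^{-2}\varpi^2-1\big)\Big)
=-\frac{4M}{R^3}\big(1+O(\ell^2t^{-2})\big).\label{c3}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{c1} is Lemma \ref{tidal} with $X=e_A$. By \eqref{curv}, the
components of $W$ with exactly one entry $\bT$ vanish, and for $X,Y\perp\bT$
\[
W(\bT,X,\bT,Y)=\kappa\big(\la X,Y\ra-3\la X,\nu\ra\la Y,\nu\ra\big).
\]
Thus $\varrho=\kappa(1-3\cos^2\theta)$, which is \eqref{c3}. Since
$\fB\wedge\Nb=\bT\wedge\bN$,
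\[
\rho W(\fB,e_A,\fB,\Nb)=\tau W(\bT,e_A,\bT,\bN)
=-3\kappa\tau\cos\theta\,\la e_A,\nu\ra .
\]
Now $\sum_A\la e_A,\nu\ra^2=\sin^2\theta$, so \eqref{c2} follows from
\eqref{theta}.
\end{proof}

\section{\bf On the decay of the radial normal}\label{sharp}

Estimate \eqref{c1} and the identity in \eqref{c3} are as in \cite{Wang}. In
place of \eqref{c2} and of the error term in \eqref{c3}, that paper states
\begin{equation}\label{W3}
\rho|W(\fB,e_A,\fB,\Nb)|\les\ve^{\frac32}t^{-4},\qquad
\varrho=-\frac{4M}{R^3}\big(1+O(\ve t^{-4})\big).
\end{equation}
We now decide when \eqref{W2} and \eqref{W3} hold. By \eqref{C1}, the future
null geodesics from $\cO$ cross $\Sigma_T$ at $r=T+O(\ve)>2$. Let $\ell_0$ be
the largest value of $\ell$ among them.

\begin{proposition}\label{dich}
In $Z^s$ we have $\ell\les\ell_0+\ve t^{-1}$. Moreover, each $\cH_\rho$ contains
a sequence of points of $Z^s$ along which $t\to\infty$ and $\ell\to\ell_0$.
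Consequently:
\begin{enumerate}
\item If $\ell_0=0$, then \eqref{W2} and \eqref{W3} hold.
\item If $\ell_0>0$, then both decay rates in \eqref{W2} fail on every
$\cH_\rho$. If also $M>0$, then so do both rates in \eqref{W3}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda(V)$ be the value of $x\times dx/dt$ at $t=T$ for the geodesic in
Lemma \ref{ini}. Then $\Lambda=O(\ve)$ in $C^1$ by \eqref{C1}, and
$\ell\approx|\Lambda(V)|$ whenever $\ell$ is defined. The function
$q(V)=-\bg_\cO((1,V),(1,V))$ is $O(\ve)$-close to $1-|V|^2$ in $C^1$. For the
geodesic to a point of $Z^s$ we have $|V|\ge1/T$ and
$q(V)\approx\mu^2\les t^{-1}$. Moving outwards along the ray through $V$, we
therefore reach a null direction $V_0$ with $|V-V_0|\les t^{-1}$. Hence
$\ell\les|\Lambda(V_0)|+\ve t^{-1}\les\ell_0+\ve t^{-1}$.

Next fix $\rho$, and let timelike directions $V$ tend to a null direction that
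attains $\ell_0$. Then $\mu\to0$ and $\ell\to\ell_0$. While the geodesic is in
$\cZ$ and $s\le\rho/\mu$, Lemma \ref{along} gives $\hat u\le\mu\rho+C\ve$. For
small $\mu$ this is less than $\hat u_1$. So the geodesic stays in $\cZ$ until
it meets $\cH_\rho$, at a time $t\approx\rho/\mu\to\infty$.

Assertions (1) and (2) now follow from \eqref{m1}, \eqref{c2} and the identity
in \eqref{c3}.
\end{proof}

The second case does occur. Fix $\chi\in C_c^\infty(\{r<1\})$ with $\chi(0)=1$.
For a small vector $a\ne0$, let $\Phi$ be the diffeomorphism
$\Phi(x)=x+\chi(x)a$.

\begin{example}\label{flat}
Take $M=0$, $\phi=0$ and $\bg=-dt^2+\Phi^*\delta$, where $\delta$ is the
Euclidean metric. This is Minkowski space with a maximal foliation and zero
shift. Its data have size $O(|a|)$ and are exactly flat for $r\ge1$. So all
hypotheses of \cite{Wang} hold, with $\rho_*=\infty$. The vertex has Euclidean
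position $\Phi(0)=a$. In $Z^s$ we therefore have $\rho^2=t^2-|x-a|^2$ and
$\bN=(x-a)/|x-a|$. At points with $x\perp a$,
\[
|\Sigma N|=\frac{|a|}{\sqrt{r^2+|a|^2}},\qquad
n-\varpi=1-\frac{r}{\sqrt{r^2+|a|^2}}\approx\frac{|a|^2}{r^2}.
\]
Letting $r\to\infty$ along any $\cH_\rho$ contradicts both rates in \eqref{W2}.
\end{example}

\begin{example}
For $M>0$, take a small nonzero $\psi\in C_c^\infty((\frac14,\frac12))$ and put
$m(R)=\frac14\int_0^R\psi(\sigma)^2\sigma^2d\sigma$ and $2M=m(1)$. The metric
$(1-2m/R)^{-1}dR^2+R^2d\omega^2$ has scalar curvature $\psi^2$. With zero second
fundamental form, $\phi=0$ and $\bT\phi=\psi$, it satisfies the constraints.
Choose $r$ so that $R=r$ for $r\le1$ and $R=r+2M$ for $r\ge2$, with $R-r$ small
and smooth, and pull the data back by $\Phi$.

The development is spherically symmetric, but $\mathbf o$ is not the centre.
So some rotation field $\Omega$ is nonzero at $\mathbf o$. Along the normal
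geodesic through $\mathbf o$ it is a Jacobi field. Its initial derivative
vanishes, because $\Sigma_T$ is totally geodesic. The curvature is $O(\ve)$, so
$\Omega(\cO)\ne0$. Choose a future null vector $\xi$ at $\cO$ with
$\la\xi,\Omega\ra\neq0$. This product is conserved along the geodesic with
initial velocity $\xi$, and hence $\ell_0>0$.
\end{example}

\begin{remark}
The discrepancy arises in \cite[Lemma 5.1]{Wang}. The formula for $\bN(\varpi)$
in part (i) consists of terms with Cartesian Christoffel symbols and the
Euclidean term $r^{-1}|\Sigma N|_e^2$. In part (iii) the polar Christoffel
symbols are substituted, and these already contain the Euclidean term. The
resulting coefficient $2(r-M)$ should be $r-2M$. The extra factor $2$ doubles
the exponent obtained from the transport equation for $n-\varpi$.
\end{remark}

\section{\bf On the region of excision}\label{exc}

Let $\hat u_0=T-\gamma(\frac52)$ and
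$S_{\rho,c}=\cH_\rho\cap Z^s\cap\{\hat u=c\}$. The excision argument in
\cite[Section 6]{Wang} rests on the following separation of two cones. It does
not need \eqref{W2}.

\begin{proposition}
For $2T\le\rho<\rho_*$ we have
$\sup_{S_{\rho,\hat u_1}}t<\inf_{S_{\rho,\hat u_0}}t$.
\end{proposition}

\begin{proof}
Let $f(y)=\rho^2/y+y$. By \eqref{frame} we have $2\tau=f(u)$, and
$\tau=(1+O(\ve))t$ by \eqref{mass1}. So \eqref{m3} gives
$2t=(1+O(\ve))f(\hat u_i)$ on $S_{\rho,\hat u_i}$ for $i=0,1$. The interval
$[\hat u_0,\hat u_1]$ lies in $[1,T]$ and has length at least $\frac12$. On it
$-f'\gtrsim f$. Hence $f(\hat u_0)\ge(1+c)f(\hat u_1)$ with $c=c(T)>0$, and the
claim follows for small $\ve$.
\end{proof}

In \cite[Proposition 6.1]{Wang} this is deduced from the stronger assertion
that $t$ oscillates by $O(\ve^{1/2})$ on $S_{\rho,c}$. That assertion relies on
\eqref{W2}. It fails for large $\rho$ in Example \ref{flat}, where
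$2t=\rho^2/(c+a\cdot\omega)+O(1)$ on $S_{\rho,c}$.

\section{\bf Hawking mass}\label{mass}

Let $S_{t,\rho}$ be a $2$-sphere contained in $Z^s$, with area
$4\pi\underline r^2$ and second fundamental form $\Theta$ in $\Sigma_t$. The
static slices are totally geodesic, so its Hawking mass is
\[
m(t,\rho)=\frac{\underline r}{2}
\Big(1-\frac1{16\pi}\int_{S_{t,\rho}}(\tr\Theta)^2\Big).
\]
The rate stated in \cite[Proposition 7.2]{Wang} is unchanged.

\begin{proposition}
For such a sphere, $m(t,\rho)=2M+O(\ve^2t^{-1})$.
\end{proposition}

\begin{proof}
By \eqref{frame} and \eqref{m2},
$\tir\,\Theta_{AB}=\rho k_{AB}=\delta_{AB}+O(\ve t^{-1})$. By \eqref{m4},
$\tir=r+O(\ve)$. So the traceless part $\hat\Theta$ is $O(\ve t^{-2})$, and the
Gauss curvature is
\[
K=\tfrac14(\tr\Theta)^2-\tfrac12|\hat\Theta|^2-\varrho
=r^{-2}\big(1+O(\ve t^{-1})\big).
\]
By the Bonnet-Myers theorem the diameter is $O(t)$. Since
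$|\sn r|\les\ve t^{-1}$, the oscillation of $r$ is $O(\ve)$. The Gauss-Bonnet
theorem then gives $\underline r=r+O(\ve)$. Using it once more, together with
\eqref{c3}, we find
\[
m(t,\rho)=-\frac{\underline r}{8\pi}\int_{S_{t,\rho}}
\Big(\varrho+\tfrac12|\hat\Theta|^2\Big)
=2M\big(1+O(\ve t^{-1})\big)+O(\ve^2t^{-1}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} D. Christodoulou and S. Klainerman, \emph{The global nonlinear
stability of the Minkowski space}, Princeton University Press, 1993.

\bibitem{Ha} P. Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{HKM} T. Hughes, T. Kato and J. Marsden, \emph{Well-posed quasi-linear
second-order hyperbolic systems with applications to nonlinear elastodynamics
and general relativity}, Arch. Rational Mech. Anal. 63 (1977), 273--294.

\bibitem{IP} A. Ionescu and B. Pausader, \emph{The Einstein-Klein-Gordon coupled
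system: global stability of the Minkowski solution}, Princeton University
Press, 2022.

\bibitem{Kl} S. Klainerman, \emph{Global existence of small amplitude solutions
to nonlinear Klein-Gordon equations in four space-time dimensions}, Comm. Pure
Appl. Math. 38 (1985), 631--641.

\bibitem{LM} P. G. LeFloch and Y. Ma, \emph{The global nonlinear stability of
Minkowski space for self-gravitating massive fields}, arXiv:1511.03324.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian geometry with applications to
relativity}, Academic Press, 1983.

\bibitem{Ri} H. Ringstr\"om, \emph{The Cauchy problem in general relativity},
European Mathematical Society, 2009.

\bibitem{SW} J. Stewart and M. Walker, \emph{Tidal accelerations in general
relativity}, Comm. Math. Phys. 29 (1973), 43--47.

\bibitem{VR} R. Velozo Ruiz, \emph{Decay properties for massive Vlasov fields on
Schwarzschild spacetime}, arXiv:2411.05124.

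\bibitem{Wang} Q. Wang, \emph{An intrinsic hyperboloid approach for Einstein
Klein-Gordon equations}, arXiv:1607.01466; J. Differential Geom. 115 (2020),
27--109.

\end{thebibliography}

\end{document}
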